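\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{expl}{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\hE}{\widehat E}
\newcommand{\hH}{\widehat H}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title{The Adams-Novikov spectral sequence for Behrens' spectra $Q(N)$ at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
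\maketitle

\begin{abstract}
We compute the Adams-Novikov spectral sequence and the homotopy groups of Behrens' spectrum $Q(N)$, and of its $K(2)$-localization, for every odd prime $p$ and every $N\geq2$ prime to $p$. For $Q(2)$ at the prime 3, this identifies the two submodules of the $E_2$-term left undetermined by Larson, and it settles all differentials and additive extensions. The computation rests on a reduction to the fiber of a single map, and on Igusa's theorem on monodromy at a supersingular point.
\end{abstract}

\section{Introduction}\label{Intro}

The $K(2)$-local sphere governs the second chromatic layer of the stable homotopy groups of spheres. To study it, Behrens \cite{Beh:Mod} constructed a $p$-local $E_\infty$ ring spectrum $Q(N)$, for $N$ prime to $p$, from topological modular forms and isogenies of degree $N$. For $p=3$ and $N=2$ he proved that there is a cofiber sequence
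\[
DL_{K(2)}Q(2)\to L_{K(2)}S\to L_{K(2)}Q(2),
\]
where $D$ is $K(2)$-local duality. This reinterprets the resolution of \cite{GHMR}. The construction comes with a spectral sequence
\begin{equation}\label{ANSS}
E_2^{s,t}Q(N)\Rightarrow\pi_{2t-s}Q(N),
\end{equation}
which, following Behrens, we call the Adams-Novikov spectral sequence.

Behrens computed the $V(1)$-homology of $Q(2)$ at 3 in \cite{Beh:Mod}. For $p\geq5$ and $N$ a prime generating $\Z_p^\times$, he showed in \cite{Beh:Cong} that \eqref{ANSS} collapses, bounded its torsion, and described its 1-line by Eisenstein series. Larson \cite{Larson} computed the $E_2$-term for $Q(2)$ at 3 except for two submodules $U^{1,t}$ and $U^{2,t}$, which occur when $t=4m+2>0$ and $m\equiv13\bmod27$. The same ambiguity remains in his study of the Bousfield-Kan $E_2$-term \cite{Larson:BK}. Carrick and Davies \cite{CD} analyzed a simpler relative of $Q(2)$, built from the fiber of an Adams operation on $tmf$.

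In this paper we determine \eqref{ANSS} and its abutment for all odd $p$ and all $N\geq2$ prime to $p$. The $K(2)$-localization is treated at the same time. Throughout, $(Q,\Lambda,P)$ denotes either of the triples
\[
\Big(Q(N),\ \Z_{(p)},\ \bigoplus_{\N}\Z_{(p)}\Big),\qquad
\Big(L_{K(2)}Q(N),\ \Z_p,\ \prod_{\N}\Z_p\Big).
\]
We call these the \emph{global} and the \emph{completed} case. For even $t\neq0$ put
\[
a=a(t)=\begin{cases}\nu_p(t)+1,& t>0\text{ and }(p-1)\mid t,\\0,&\text{otherwise,}\end{cases}
\qquad b=b(t)=\nu_p(N^t-1),
\]
so that $a\leq b$, and define
\[
J_t=\Z/p^a,\qquad G_t=\Z/p^a\oplus P/p^b,\qquad J_0=G_0=P.
\]

When $p=3$, let $\Ext^{s,t}$ be the Adams-Novikov $E_2$-term for $TMF$. For $s>0$ it is $\Z/3$ if $s$ is even and $t\equiv3s\bmod12$, or if $s$ is odd and $t\equiv3s-1\bmod 12$, and it is zero otherwise \cite{Bauer}. Put $c=2^{r-1}$ if $N$ has $r$ distinct prime factors and all are congruent to 1 modulo 3, and put $c=0$ otherwise. For $s\geq2$ define
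\[
X^{s,t}=\begin{cases}\Ext^{s,t}\oplus(\Ext^{s-1,t-6})^{\oplus c},&p=3,\\0,&p\geq5.\end{cases}
\]

\begin{thm}\label{main}
The Adams-Novikov $E_2$-term for $Q$ vanishes for odd $t$. For even $t$,
\[
E_2^{s,t}Q\cong\begin{cases}
\Lambda,&s=0,\ t=0,\\
0,&s=0,\ t\neq0,\\
J_t,&s=1,\\
G_t\oplus X^{2,t},&s=2,\\
X^{s,t}\oplus X^{s-1,t},&s\geq3.
\end{cases}
\]
\end{thm}

\begin{thm}\label{homotopy}
Put $L_0=\Lambda$, put $L_{2t-1}=J_t$ and $L_{2t-2}=G_t$ for even $t$, and put $L_n=0$ for all other $n$.
\begin{enumerate}[(a)]
\item If $p\geq5$, then $\pi_nQ\cong L_n$.
\item If $p=3$, the differentials are those of Proposition \ref{differentials}, and
\[
\pi_nQ\cong L_n\oplus(\Z/3)^{e(n)+c\,e'(n)}.
\]
Here $e$ and $e'$ are the indicator functions of the following sets of residues modulo $72$:
\begin{align*}
e:&\quad 9,10,12,13,19,20,22,23,29,30,36,37,39,40,46,47,\\
e':&\quad 0,2,3,37,38,44,45,47,48,54,55,61,62,64,65,71.
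\end{align*}
\end{enumerate}
\end{thm}

For the spectrum studied by Larson we have $c=0$ and $b(t)=\nu_3(t)+1$, and we obtain the following.

\begin{cor}\label{qtwo}
Let $p=3$ and $N=2$, and let $t\neq0$ be even. Then $E_2^{1,t}Q(2)$ is $\Z/3^{\nu_3(t)+1}$ for $t>0$ and zero for $t<0$, and
\[
E_2^{2,t}Q(2)\cong\Ext^{2,t}\oplus\bigoplus_{\N}\Z/3^{\nu_3(t)+1}.
\]
The module $U^{1,t}$ is cyclic of order $3^{\nu_3(t)+1}$, generated by $c_6^{t/6}$. The module $U^{2,t}$ is free over $\Z/3^{\nu_3(t)+1}$.
\end{cor}

\begin{rmk}
Our formulas correct two statements in the arXiv versions of Larson's papers. The main theorem of \cite{Larson} lists the class $\alpha$ in degree $t=4$ instead of $t=2$, and it omits the infinite part of the 2-line when $4\mid t$ or $t=2$. The additional infinite sums of copies of $\Z/3$ in \cite{Larson:BK} do not occur. They come from treating forms such as $c_4\Delta$ as if only their multiples of 3 lifted to $\pi_*TMF$.
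\end{rmk}

We do not treat $p=2$, for which see \cite{BO}, and we do not determine the ring structure of $\pi_*Q$.

Section \ref{outline} states the results from which the theorems follow. Section \ref{setup} sets up the spectral sequence and reduces its $E_2$-term to a smaller complex, whose cohomology is computed in Sections \ref{invariants} and \ref{cohomologyK}. Sections \ref{diffs} and \ref{extensions} deal with differentials and extensions. Section \ref{example} returns to $Q(2)$.

\section{Statement of main results}\label{outline}

Let $\cA_t$ and $\cB_t$ be the complexes, made precise in Section \ref{setup}, whose cohomology groups are the $E_2$-terms for $TMF$ and $TMF_0(N)$ in weight $t$. Write $A_t=H^0\cA_t$ and $B_t=H^0\cB_t$. There is a restriction map $\phi:\cA_t\to\cB_t$, and there is an Atkin-Lehner operator $w$ on $\cB_t$ with $w^2=N^t$. The group $E_2^{s,t}Q$ is $H^s$ of the total complex $\cC_t$ of
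\begin{equation}\label{double}
\cA_t\xrightarrow{\ (N^t-1,\ (w-1)\phi)\ }\cA_t\oplus\cB_t\xrightarrow{\ (-\phi,\ w+1)\ }\cB_t .
\end{equation}

Let $I$ be the group of even integers $t$ with $N^t\equiv1\bmod p$. For $t\in I$, let $\lambda_t=\pm N^{t/2}$, with the sign chosen so that $\lambda_t\equiv1\bmod p$. Then $W=\lambda_t^{-1}w$ is an involution, and it splits $\cB_t$ into eigenspaces $\cB_t^+\oplus\cB_t^-$. For $N=2$ and $p=3$, Larson's eigenvectors $a_{i,j}$ and $b_{i,j}$ form a basis of $B^-$. Define
\[
K_t=\operatorname{fiber}\big(\phi^-:\cA_t\to\cB_t^-\big),\qquad \phi^-=\tfrac12(1-W)\phi .
\]

\begin{prop}\label{reduction}
If $t\notin I$, then $\cC_t$ is acyclic. If $t\in I$, then $\cC_t$ is quasi-isomorphic to the fiber of $\lambda_t-1$ acting on $K_t$, and there are split exact sequences
\begin{equation}\label{UCT}
0\to H^{s-1}K_t/(\lambda_t-1)\to E_2^{s,t}Q\to (H^sK_t)[\lambda_t-1]\to0,
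\end{equation}
where brackets denote a kernel. The groups $H^*K_*$ form a ring, and the right-hand map is multiplicative. If $p=3$ and $R=H^*(K/3)$, then $H^*(\cC/3)\cong R[\zeta]/(\zeta^2)$ as rings, with $\zeta$ in bidegree $(1,0)$.
\end{prop}

The next result replaces the matrix calculations of \cite{Larson}. We write $v_1$ for the Hasse invariant.

\begin{prop}\label{kernel}
Let $t\in I$ and $j\geq1$. If $t\neq0$, then $H^0(K_t/p^j)$ is cyclic of order $p^{\min(j,a)}$. For $j\leq a$ it is generated by $v_1^{t/(p-1)}$. If $t=0$, it is the group $\Z/p^j$ of constants.
\end{prop}

\begin{prop}\label{HK}
Let $t\in I$, and put $a(0)=0$. Then $H^0K_0=\Lambda$, and $H^0K_t=0$ for $t\neq0$. Moreover
\[
H^1K_t\cong\Z/p^a\oplus P,\qquad H^sK_t\cong X^{s,t}\quad(s\geq2).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\neq t\in I$ we have $\nu_p(\lambda_t-1)=b\geq\max(a,1)$, and $\lambda_0=1$. Now insert Proposition \ref{HK} into \eqref{UCT}, using $\Lambda\oplus P\cong P$ when $t=0$. An even $t\notin I$ occurs only for $p\geq5$, and then $a=b=0$.
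\end{proof}

Now let $p=3$. Write $\alpha$ and $\beta$ for the images of the classes $\alpha_1$ and $\beta_1$ of the sphere. They have bidegrees $(1,2)$ and $(2,6)$. A hat will denote the result of inverting $\beta$. Put
\[
T=\F_3[\beta^{\pm1},\Delta^{\pm1},\alpha]/(\alpha^2),\qquad \Delta\text{ in bidegree }(0,12).
\]

\begin{prop}\label{differentials}
Let $p=3$.
\begin{enumerate}[(a)]
\item The ring $\hE_2Q$ contains $T$. It is free over $T$ on the generators
\[
g=1,\quad\zeta,\quad\epsilon_1,\dots,\epsilon_c,\quad\zeta\epsilon_1,\dots,\zeta\epsilon_c,
\]
where $\zeta$ has bidegree $(1,0)$ and each $\epsilon_i$ has bidegree $(1,18)$. These generators and $\alpha,\beta,\Delta^3$ are permanent cycles. The differentials are generated by
\[
d_5\Delta=\pm\alpha\beta^2,\qquad d_9(\alpha\Delta^2)=\pm\beta^5 .
\]
\item The map $E_2^{s,t}Q\to\hE_2^{s,t}Q$ is onto for $s=2$ and bijective for $s\geq3$. All classes with $s\leq1$ are permanent cycles. The differentials on a class with $s\geq2$ are those on its image.
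\item We have $E_{10}Q=E_\infty Q$. In filtration at least $3$, a basis of $E_\infty Q$ consists of the classes $g\beta^i\Delta^{3j}$ of filtration $3\leq s\leq10$, and the classes $g\alpha\beta^i\Delta^j$ with $j\not\equiv2\bmod3$ of filtration $3\leq s\leq6$.
\end{enumerate}
\end{prop}

Some classes in (c), such as $\alpha\beta^2$, die in $TMF$ but survive here because the source of the differential is absent. This mechanism appears in \cite{CD}. The classes $\zeta$ and $\epsilon_i$ are analogues of the exterior classes of dimensions $-1$ and $35$ in $\pi_*L_{K(2)}V(1)$ \cite{GHM}.

\section{The Adams-Novikov $E_2$-term for $Q(N)$}\label{setup}

\subsection{Setup of the spectral sequence}

Let $\cM$ and $\cM_0(N)$ be the moduli stacks over $\Z_{(p)}$ of elliptic curves $C$, and of pairs $(C,H)$ with $H$ cyclic of order $N$. We write $\phi$, $w$ and $\psi$ for the maps induced by forgetting $H$, by the isogeny $C\to C/H$, and by the isogeny $[N]$. They are $\phi_f$, $\psi_d$ and $\psi_{[N]}$ in \cite{Beh:Mod,Larson}, and $w^2=\psi$. The spectrum $Q(N)$ is the limit of the semi-cosimplicial diagram
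\begin{equation}\label{diagram}
TMF\Rightarrow TMF\times TMF_0(N)\Rrightarrow TMF_0(N)
\end{equation}
with cofaces $(\psi,w\phi)$, $(1,\phi)$ in the first place and $w$, $\phi$, $1$ in the second.

Each term is the global sections of a sheaf of ring spectra with $\pi_{2t}=\omega^t$. Filtering these sheaves by their Postnikov towers and taking the limit gives the multiplicative spectral sequence \eqref{ANSS}; compare \cite[Section 1.4]{Beh:Mod}. This filtration is a limit of Postnikov filtrations of even $E_\infty$ rings, so it receives a map from the Adams-Novikov filtration of the sphere \cite{HRW}. Taking the cofiber of $p$ on the filtered spectrum gives a spectral sequence for $Q/p$, which is a module over that for $Q$.

To have strict models, choose a prime $\ell_0\nmid 2pN$ with $\ell_0\not\equiv1\bmod p$. Adding a full level $\ell_0$ structure gives affine $GL_2(\F_{\ell_0})$-covers of both stacks, on which the isogenies act equivariantly. The center of this group has order prime to $p$. Take the center-invariant sections of $\omega^t$ on the two covers, and let $\cA_t$ and $\cB_t$ be the cochain complexes of $PGL_2(\F_{\ell_0})$ with these coefficients. They are torsion-free, they vanish for odd $t$, and $\psi=w^2=N^t$ holds on them strictly.

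In the completed case we complete the coefficients along the supersingular locus, where $(p,v_1)$ vanishes. This is the effect of $K(2)$-localization on the covers, and $K(2)$-localization commutes with limits of $E(2)$-local spectra. Cohomology in positive degrees is finite in each weight and supported at supersingular points, so completion does not change it.

Only even weights occur, so $d_r=0$ unless $r\equiv1\bmod4$. The differential $d_5$ raises the weight by 2, and $d_9$ raises it by 4.

\subsection{Proof of Proposition \ref{reduction}}

For an automorphism $\theta$, let $(-)^{h\theta}$ denote homotopy fixed points; additively this is the fiber of $\theta-1$. A point of the limit of a diagram of the form \eqref{diagram} consists of
\begin{itemize}
\item a point $x$ of the first term;
\item paths $\gamma$ from $x$ to $\psi x$ and $\gamma'$ from $\phi x$ to $w\phi x$;
\item a homotopy from $\phi(\gamma)$ to the composite of $\gamma'$ and $w(\gamma')$.
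\end{itemize}
The same data describe a point of a homotopy pullback, so that
\[
\cC\simeq\cA^{h\psi}\times_{\cB^{h\psi}}\cB^{hw}
\]
as algebras. Additively, one recovers \eqref{double} by cancelling two copies of $\cB$ in the complex computing the pullback. If $t$ is even and $t\notin I$, then $\psi-1$ and $w-1$ are invertible in weight $t$, so all three terms vanish.

Restrict to weights in $I$. Since $\lambda_{t+t'}=\lambda_t\lambda_{t'}$, multiplication by $\lambda_t$ in weight $t$ is an algebra automorphism $\sigma$, with $\sigma^2=\psi$ and $w=\sigma W$. So $\cB^+$ is a subalgebra, and $K\simeq\cA\times_{\cB}\cB^+$ is an algebra. The natural maps
\[
\cA^{h\sigma}\to\cA^{h\psi},\qquad\cB^{h\sigma}\to\cB^{h\psi},\qquad(\cB^+)^{h\sigma}\to\cB^{hw}
\]
are quasi-isomorphisms. For the first two, $\lambda_t^2-1$ is a unit multiple of $\lambda_t-1$. For the third, $w-1$ acts on $\cB_t^-$ by the unit $-\lambda_t-1$. Hence $\cC\simeq K^{h\sigma}$ as algebras.

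This gives \eqref{UCT}. The sequence splits because a complex over a principal ideal domain is quasi-isomorphic to its cohomology. If $p=3$, then $\sigma$ is the identity modulo 3, which gives the last assertion.\qed

\medskip
The class $\zeta\in E_2^{1,0}Q$ is the image of $1\in H^0K_0$ in \eqref{UCT}. It is a permanent cycle. Indeed, up to a unit it is the cocycle $(2,1)$ of \eqref{double}. It therefore comes from the constant diagram on the sphere spectrum, whose limit is $S^0\vee S^{-1}$.

\subsection{The cohomology of $\cA$ and $\cB$}

Both stacks have affine coarse spaces. For $p\geq5$ their automorphism groups have order prime to $p$, so $\cA$ and $\cB$ have no higher cohomology.

For $p=3$ we use the following facts from \cite{Bauer}. We have $\hH^*\cA=T$. The map $H^s\cA\to T^s$ is bijective for $s>0$ and onto for $s=0$. The differentials for $TMF$ are generated by $d_5\Delta=\pm\alpha\beta^2$ and $d_9(\alpha\Delta^2)=\pm\beta^5$. The classes of positive filtration in $\pi_nTMF$ form a copy of $\Z/3$ when
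\begin{equation}\label{torsion}
n\equiv3,10,13,20,27,30,37,40\bmod72,
\end{equation}
and vanish otherwise. The image of $\pi_{2t}TMF$ in $A_t$ has index 3 if $t\equiv12,24\bmod36$, and is all of $A_t$ otherwise.

\begin{lem}\label{tateB}
Let $p=3$. The map $H^s\cB\to\hH^s\cB$ is bijective for $s>0$ and onto for $s=0$. The $T$-modules $\hH^*\cB^+$ and $\hH^*\cB^-$ are free of rank $c$, on generators of bidegree $(0,0)$ and $(0,18)$ respectively. These generators are cubes in $\hH^0\cB$. The map $\phi^-$ is zero on $T$.
\end{lem}

\begin{proof}
Extend scalars to the Witt vectors of $k=\overline\F_3$. Higher cohomology is supported at the points of characteristic 3 whose automorphism group has order divisible by 3. These lie over the supersingular curve $C$. Its automorphism group is generated by $\rho$ and $\iota$, with $\rho^3=1$, $\iota^2=-1$ and $\iota\rho=\rho^{-1}\iota$.

The group $C[N]$ is free of rank one over $\Z[\rho]/N$. So its $\rho$-stable cyclic subgroups of order $N$ are the kernels of the $\pi\in\Z[\rho]$ with $\Z[\rho]/\pi\cong\Z/N$. There are $2c$ such subgroups. The element $\iota$ exchanges $\ker\pi$ with the different subgroup $\ker\bar\pi$. Thus there are $c$ relevant points, each with automorphism group $\Z/6$.

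By \cite[Section 3]{GHMR}, the Tate cohomology of $\Z/6$ with coefficients in the sections of $\omega^*$ on the deformation space is
\[
k[\beta^{\pm1},\delta^{\pm1},\alpha]/(\alpha^2).
\]
Here $\delta$ is the norm of a generator of $\omega^2$, so it has bidegree $(0,6)$, and $\delta^2$ is a nonzero multiple of $\Delta$. Inverting $\beta$ turns cohomology into Tate cohomology, which proves the first assertion.

The endomorphism $\iota\pi$ has square $-N$, and both it and its dual have kernel $\ker\pi$. So $w$ fixes the point $(C,\ker\pi)$ and acts there through $\iota\pi$. Since $N\equiv1\bmod3$, it acts on the cotangent line of $C$ by a square root of $-1$. Hence $w\delta=-\delta$. It fixes $\alpha$ and $\beta$, which come from the sphere, and $W=w$ modulo 3. This gives the two module structures and the vanishing of $\phi^-$.

Finally, $\hH^0\cB$ is reduced. So cubing is an injective linear map from weight $t$ to weight $3t$ over $\F_3$. When $6\mid t$ both spaces have dimension $c$, so the map is bijective.
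\end{proof}

Note that $T$ and $\hH^*\cB$ lie in weights congruent to 0 modulo 6 in even filtration, and congruent to 2 modulo 6 in odd filtration.

\section{Computation of $H^0(K/p^j)$}\label{invariants}

In this section we prove Proposition \ref{kernel}. The use of supersingular quasi-isogenies is suggested by \cite{Beh:Bldg,BL}, but we need no density theorem, and so no condition on $N$.

Let $k=\overline\F_p$ and let $\mathbb W$ be its ring of Witt vectors. A supersingular curve $C$ over $k$ has deformation ring $D_C=\mathbb W[[u]]$, where $u$ lifts a local equation for $v_1$. A quasi-isogeny of degree prime to $p$ identifies the deformation rings of its source and target, together with the bundles $\omega$. Let $\Gamma_C$ be the group of self-quasi-isogenies of $C$ that are composites of cyclic $N$-isogenies and an equal number of inverses of cyclic $N$-isogenies.

\begin{lem}\label{graph}
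\begin{enumerate}[(a)]
\item The group $\Gamma_C$ acts on $D_C/p$ through an infinite quotient.
\item Any two supersingular curves are joined by a zigzag of cyclic $N$-isogenies.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose cyclic subgroups $H_i\subset C$ of order $N^{2i}$. Let $\gamma_i$ be $N^{-i}$ times the isogeny $C\to C/H_i$. Since $[N]$ is a composite of two cyclic $N$-isogenies, $\gamma_i$ is a composite of the permitted kind. There are finitely many supersingular curves, so we may identify infinitely many of the $C/H_i$ with one curve. Fix one such index $i_0$. For these indices the elements $\gamma_{i_0}^{-1}\gamma_i$ lie in $\Gamma_C$. They are distinct, since $\gamma_i=\gamma_{i'}$ with $i>i'$ would give $C[N]\subset H_i$.

Suppose $\gamma\in\Gamma_C$ acts trivially on $D_C/p$. By the Serre-Tate theorem, a nonzero multiple of $\gamma$ lifts to the universal curve over $k[[u]]$. That curve has transcendental $j$-invariant, so its endomorphism ring is $\Z$. As $\gamma$ has degree 1, we get $\gamma=\pm1$.

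(b) Fix a prime $\ell\mid N$. Any two supersingular curves are joined by an isogeny of degree $\ell^i$ for all large $i$ \cite[Chapter 7]{Kohel}. Taking $i$ even, it suffices to join two curves $C_1$ and $C_2$ that are $\ell$-isogenous to a common curve $C_0$. The curve $C_0$ has at least three subgroups of order $\ell$. So it has a cyclic subgroup $H$ of order $N/\ell$ meeting the kernels of both $C_0\to C_1$ and $C_0\to C_2$ trivially. Then both composites $C_i\to C_0\to C_0/H$ are cyclic of degree $N$.
\end{proof}

Let $V_j$ be the Galois extension of $(D_C/p^j)[u^{-1}]$, with group $(\Z/p^j)^\times$, that classifies isomorphisms from $\mu_{p^j}$ to the connected part of the $p^j$-torsion of the universal curve. Over $V_j$ the bundle $\omega$ has a canonical generator $\eta$, corresponding to $dx/x$ on $\mu_{p^j}$, and $\eta^{p-1}\equiv v_1\bmod p$. Igusa's theorem states that $V_j/p$ is a field, totally ramified over $k((u))$ \cite[Section 4.3]{Katz}. The group $\Gamma_C$ acts on $V_j$ and fixes $\eta$.

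\begin{lem}\label{igusa}
The ring of $\Gamma_C$-invariants in $V_j$ is $\mathbb W/p^j$.
\end{lem}

\begin{proof}
The field $V_j/p$ is a Laurent series field over $k$, and $\Gamma_C$ acts on it continuously. Suppose it has a nonconstant invariant $z$. After inverting $z$ or subtracting a constant, we may assume that $z$ has positive valuation. Then $\Gamma_C$ fixes the subfield $k((z))$, over which $V_j/p$ is finite. This contradicts Lemma \ref{graph}(a). So the invariants modulo $p$ are constants. As $V_j$ is flat over $\mathbb W/p^j$, the statement follows for $V_j/p^i$ by induction on $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
An element of $H^0(K_t/p^j)$ is a section $f$ of $\omega^t/p^j$ with $w\phi f=\lambda_t\phi f$. In both the global and the completed case, $f$ is determined by its germs $f_C$ at the supersingular curves. The condition says that $\varphi^*f_{C'}=\lambda_tf_C$ for each cyclic $N$-isogeny $\varphi:C\to C'$. So $f_C$ is fixed by $\Gamma_C$, and Lemma \ref{igusa} gives
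\[
f_C=z_C\,\eta^t,\qquad z_C\in\mathbb W/p^j .
\]

Suppose $f\not\equiv0\bmod p$, so that some $z_C$ is a unit. Since $f_C$ is Galois invariant, $y^t=1$ for all $y\in(\Z/p^j)^\times$. That is, $(p-1)p^{j-1}$ divides $t$. Modulo $p$ we then have $f_C=z_Cv_1^{t/(p-1)}$. As $f_C$ has no pole, $t\geq0$. Thus $j\leq a$ unless $t=0$. By Lemma \ref{graph}(b), the residue of $z_C$ in $k$ does not depend on $C$. It is therefore Galois invariant and lies in $\F_p$. Hence $H^0(K_t/p)$ has order at most $p$.

It follows that $H^0(K_t/p^j)$ is cyclic. An element of order $p^i$ in it is $p^{j-i}$ times an element of $H^0(K_t/p^i)$ that is nonzero modulo $p$. So for $t\neq0$ the order of the group is at most $p^{\min(j,a)}$.

Conversely, let $t=(p-1)m>0$. All local lifts of $v_1$ have the same $m$th power modulo $p^a$, so these powers glue to a section $v_1^m$ of $\omega^t/p^a$. It is fixed by $w$, because isogenies of degree prime to $p$ preserve the Hasse invariant. It is fixed by $W$, because $\lambda_t\equiv1\bmod p^a$. This gives the lower bound. For $t=0$ the constants give the lower bound.
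\end{proof}

\section{Computation of $H^*K$}\label{cohomologyK}

We now prove Proposition \ref{HK}, using the long exact sequence
\begin{equation}\label{LES}
0\to H^0K_t\to A_t\xrightarrow{\phi^-}B_t^-\to H^1K_t\to H^1\cA_t\to H^1\cB_t^-\to\cdots.
\end{equation}

\subsection{Higher cohomology and torsion}

For $p\geq5$ we get $H^sK_t=0$ when $s\geq2$. For $p=3$ and $s\geq2$, Lemma \ref{tateB} shows that $H^sK_t$ is an extension of $\Ext^{s,t}$ by $(\Ext^{s-1,t-6})^{\oplus c}$. These two groups occur in different weights modulo 6, so $H^sK_t\cong X^{s,t}$.

The modules $A_t$ and $A_0/\Lambda$ are $p$-adically separated. So Proposition \ref{kernel} gives $H^0K_t=0$ for $t\neq0$, and $H^0K_0=\Lambda$. The exact sequences
\[
0\to (H^0K_t)/p^j\to H^0(K_t/p^j)\to(H^1K_t)[p^j]\to0
\]
then show that the torsion subgroup of $H^1K_t$ is $\Z/p^a$. A bounded torsion subgroup is a direct summand. It remains to identify the quotient with $P$.

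\subsection{The rank is infinite}

Put $\bar A=H^0(\cA_t/p)$ and $\bar B=H^0(\cB_t/p)$. Let $\Fil^m$ denote the sections vanishing to order at least $m$ in $u$ at every supersingular point. This filtration is preserved by $\phi$ and $W$.

The group $\Aut(C)/\{\pm1\}$ acts faithfully on $k[[u]]$. Since $t$ is even, the invariant sections of $\omega^t$ over $k[[u]]$ form a free module of rank one over the invariant ring. A uniformizer of that ring has order $|\Aut C|/2$ in $u$. The same holds on $\cM_0(N)$. Therefore
\[
\dim\bar A/\Fil^m=\mu m+O(1),\qquad\dim\bar B/\Fil^m=d\mu m+O(1),
\]
where $\mu=\sum_C2/|\Aut C|>0$, and $d\geq3$ is the degree of $\cM_0(N)\to\cM$.

Let $j_{MF}$ be the $j$-invariant. The function $(1-w)\phi j_{MF}$ is negated by $W$. It is nonzero modulo $p$ in each deformation ring, since the universal curve over $k[[u]]$ has only scalar endomorphisms. Multiplication by it maps $\bar B^+/\Fil^m$ to $\bar B^-/\Fil^m$, with kernel of bounded dimension. Hence
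\[
\dim\bar B^-/\Fil^m\geq d\mu m/2-O(1).
\]
As $d/2>1$, the cokernel of $\phi^-:\bar A\to\bar B^-$ is infinite. This cokernel embeds in $H^1(K_t/p)$, and $H^2K_t$ is finite. So $(H^1K_t)/p$ is infinite.

\subsection{Freeness}

In the completed case, $H^1K_t$ modulo torsion is a countably based, torsion-free, abelian pro-$p$ group. Its Pontryagin dual is countable and divisible, so it is a product of copies of $\Z_p$. There are infinitely many copies by the previous subsection.

In the global case, $B_t^-/\phi^-A_t$ has finite index in $H^1K_t$, so it suffices to show that it is free modulo torsion. Let $B^{\leq m}\subset B_t^-$ be the finitely generated module of forms $x$ with $\Delta^mx$ holomorphic at all cusps. On the Tate curve with the subgroup $\mu_N$,
\[
(\phi^-f)(q)=\tfrac12\big(f(q)-\lambda_tf(q^N)\big).
\]
If $f$ has a pole of order at most $h$, with $h\geq1$, then $\phi^-f\in B^{\leq Nh}$. Choose $h_0\geq1$ such that $A_t$ contains a form $q^{-h}+\cdots$ for every $h\geq h_0$; monomials in $c_4$, $c_6$ and $\Delta^{-1}$ provide these. Let $m\geq Nh_0$.

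Suppose that $p^ix=y+\phi^-f$, with $x\in B_t^-$ and $y\in B^{\leq m}$. If $f$ has a pole of order $h$ with $Nh>m$, the coefficient of $q^{-Nh}$ shows that $p^i$ divides the leading coefficient of $f$. We may then lower $h$ by changing $x$ by an element of $\phi^-A_t$. Repeating this, we reach $p^ix\in B^{\leq m}$, and then $x\in B^{\leq m}$.

So the images of the $B^{\leq m}$ exhaust $B_t^-/\phi^-A_t$, and each has torsion-free quotient. Modulo torsion, each is finitely generated, free, and a direct summand of the next. Their union is thus free of countable rank. This completes the proof of Proposition \ref{HK}.\qed

\begin{cor}\label{alpha}
If $a(t)>0$ and $m=t/(p-1)$, then $E_2^{1,t}Q$ is generated by the image of the class $\alpha_{m/a}$ of the sphere.
\end{cor}

\begin{proof}
As $E_2^{0,t}Q=0$, the Bockstein $H^0(\cC_t/p^a)\to E_2^{1,t}Q=\Z/p^a$ is an isomorphism. The class $v_1^m$ has order $p^a$, and its Bockstein in the sphere is $\alpha_{m/a}$.
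\end{proof}

Recall that $\alpha_{m/a}$ is a permanent cycle and detects an element of order $p^a$ \cite[Section 5.3]{Rav}.

\section{Differentials}\label{diffs}

For $p\geq5$ the $E_2$-term lies in filtrations 0, 1, 2 and in even weights. There are no differentials, and each stem contains at most one nonzero group. This proves Theorem \ref{homotopy}(a). From now on $p=3$.

\begin{proof}[Proof of Proposition \ref{differentials}(a)]
Inverting $\beta$ in \eqref{UCT} and \eqref{LES} gives exact sequences
\begin{equation}\label{tate}
0\to\hH^{s-1}K\xrightarrow{\ \zeta\ }\hE_2^sQ\to\hH^sK\to0,\qquad
0\to\hH^{s-1}\cB^-\to\hH^sK\to T^s\to0 .
\end{equation}
They filter $\hE_2Q$ by ideals, and $\hE_2Q$ acts on the quotients through $T$.

Toda's differential in the sphere is $d_5\beta_{3/3}=\pm\alpha_1\beta_1^3$ \cite[Section 4.4]{Rav}. Since $\alpha\beta^3\neq0$ in $T$, the image of $\beta_{3/3}$ in $T$ is nonzero, so it is $\pm\beta\Delta$. Define $\Delta\in\hE_2Q$ to be $\pm\beta_{3/3}/\beta_1$, with the sign chosen to lift $\Delta\in T$. It acts invertibly on each filtration quotient, so it is a unit. It satisfies $d_5\Delta=\pm\alpha\beta^2$. We obtain an embedding of $T$, and \eqref{tate} and Lemma \ref{tateB} give the stated basis. Here $\epsilon_1,\dots,\epsilon_c$ is any basis of $\hE_2^{1,18}Q\cong\hH^0\cB_{18}^-$.

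We know that $\zeta$ is a permanent cycle. For the $\epsilon_i$, let $F$ be the fiber of $w+1$ on $TMF_0(N)$. It has a spectral sequence of the same kind, and there is a map $\Sigma^{-1}F\to Q$. We have exact sequences
\[
0\to\hH^{s-1}\cB^-\to\hE_2^sF\to\hH^s\cB^-\to0 .
\]
The left-hand term vanishes in the bidegrees $(s,t)=(0,18)$ and $(5,20)$. So the $\epsilon_i$ come from $\hE_2^{0,18}F$, and $d_5$ on this group can be computed in $TMF_0(N)$. There it vanishes, because the classes are cubes. Thus $d_5\epsilon_i=0$.

The Leibniz rule now shows that $\hE_9Q$ has basis $g\beta^i\Delta^{3j}$ and $g\alpha\beta^i\Delta^{3j+2}$. It vanishes in weights congruent to 4 modulo 6, so $d_9g=0$ and $d_9\Delta^3=0$. The group $\hE_9^{10,30}Q$ is spanned by $\beta^5$. So the map to $TMF$ gives $d_9(\alpha\Delta^2)=\pm\beta^5$. Hence $\hE_{10}Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{differentials}(b) and (c)]
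For $\cA$ and $\cB$, inverting $\beta$ is onto on $H^0$ and bijective in higher degrees. The complex \eqref{double} has columns 0, 1, 2. So $E_2^sQ\to\hE_2^sQ$ is onto for $s=2$ and bijective for $s\geq3$.

Taking homology, $E_9^sQ\to\hE_9^sQ$ is onto for $s\geq2$ and bijective for $s\geq7$. Taking homology again, $E_{10}^sQ\to\hE_{10}^sQ=0$ is bijective for $s\geq11$. Therefore $E_{10}Q=E_\infty Q$, and the differentials on classes with $s\geq2$ can be read off after inverting $\beta$.

The 0-line is spanned by the unit. For $t\neq0$, the group $E_2^{1,t}Q$ consists of permanent cycles by Corollary \ref{alpha}. The group $E_2^{1,0}Q$ maps into $\hE_2^{1,0}Q=\F_3\{\zeta\}$, so $d_5$ vanishes on it. The target of $d_9$ on it is zero, being of weight 4. This proves (b).

It follows that no class with $3\leq s\leq6$ is hit by a differential. In this range $E_\infty^sQ$ consists of the classes that are cycles for $d_5$ and $d_9$ in (a). For $7\leq s\leq10$ no class is hit by $d_9$, so $E_\infty^sQ$ is the kernel of $d_9$ on $\hE_9^sQ$. This gives (c).
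\end{proof}

\section{Extensions}\label{extensions}

In this section we prove Theorem \ref{homotopy}(b). The classes of Proposition \ref{differentials}(c) lie in the following stems modulo 72.
\begin{equation}\label{table}
\begin{array}{c|c|c}
g&g\beta^i\Delta^{3j}&g\alpha\beta^i\Delta^j\\\hline
1&20,\ 30,\ 40,\ 50&13,\ 37,\ 23,\ 47\\
\zeta&9,\ 19,\ 29,\ 39&12,\ 36,\ 22,\ 46\\
\epsilon_1,\dots,\epsilon_c&45,\ 55,\ 65,\ 3&48,\ 0,\ 58,\ 10\\
\zeta\epsilon_1,\dots,\zeta\epsilon_c&44,\ 54,\ 64,\ 2&37,\ 61,\ 47,\ 71
\end{array}
\end{equation}
In any one stem these classes all have the same filtration. So the subgroup $Y_n\subset\pi_nQ$ of elements of filtration at least 3 is an $\F_3$-vector space, given by the table.

The next lemma is needed only when $c>0$. We use the subring $R\subset H^*(\cC/3)$ of Proposition \ref{reduction}.

\begin{lem}\label{subring}
Let $t$ be a nonzero multiple of $6$, and let $y\in E_2^{2,t}Q$ satisfy $3y=0$. Then the reduction of $y$ modulo $3$ lies in $R$. In particular $\beta$ reduces into $R$, and $\Delta$ reduces into $\widehat R=\beta^{-1}R$.
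\end{lem}

\begin{proof}
The reduction of $y$ is the mod 3 Bockstein of a class in $R^{1,t}\oplus\zeta R^{0,t}$. Since $\lambda_t\equiv1\bmod9$, the complex $\cC_t/9$ is the sum of $K_t/9$ and its shift. So the Bockstein preserves both $R$ and $\zeta R$ in weight $t$. It vanishes on $R^{0,t}$, because every element of that group lifts modulo 9 by Proposition \ref{kernel}. For the last assertion, take $y=\beta_1$ and $y=\beta_{3/3}$.
\end{proof}

\subsection{Stems not congruent to 2 modulo 4}

Here $\pi_nQ/Y_n\cong L_n$. If $n=0$ or $-1$, this quotient is torsion-free. Then $Y_n$ is the torsion subgroup, and it splits off because it is finite. Otherwise $L_n$ is zero, or it is generated by $\alpha_{m/a}$, and the sphere provides a lift of the same order. So $\pi_nQ\cong L_n\oplus Y_n$, as the theorem asserts.

\subsection{Stems congruent to 2 modulo 4: the first group of cases}

In the rest of this section $n=2t-2$ with $t$ even. By Proposition \ref{differentials}(a), the basis elements of $\hE_2^2Q$ that support differentials are
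\[
\beta\Delta^j,\ \zeta\epsilon_i\Delta^j\quad(j\not\equiv0\bmod3),\qquad
\zeta\alpha\Delta^j,\ \epsilon_i\alpha\Delta^j\quad(j\equiv2\bmod3).
\]
They lie in stems congruent to $10,14,34,50,58$. Assume in this subsection that
\[
n\not\equiv10,14,22,34,46,50,58\bmod72 .
\]
Then $\pi_nQ/Y_n=G_t\oplus X^{2,t}$. The group $X^{2,t}$ is $(\Z/3)^c$ if $n\equiv38,62$, and zero otherwise. The group $Y_n$ vanishes unless $n\equiv30,54,2$. It remains to show that $Y_n$ splits off in these three cases.

If $n\equiv30$, then $Y_n$ maps isomorphically onto $\pi_nTMF$. If $n\equiv54$, then multiplication by $\beta_1$ maps $Y_n$ isomorphically onto $\pi_{n+10}Q$. Each of these maps gives a retraction.

Let $n\equiv2$. Then $t=12j+2$ with $3\mid j$, and $Y_n$ has filtration 10. We show that $Y_n$ injects into $\pi_n(Q/3)$. It then injects into $(\pi_nQ)/3$, and so it splits off.

Reduction modulo 3 is injective on $\hE_2Q$, which is killed by 3. Also $\hE_2(Q/3)$ vanishes in weight $t+2\equiv4\bmod6$. So $Y_n$ injects into $\hE_9(Q/3)$. It is therefore enough to show that $d_9$ vanishes on the image in $\hE_9(Q/3)$ of
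\[
E_2^{1,t}(Q/3)=R^{1,t}\oplus\zeta R^{0,t}.
\]
The second summand is zero or spanned by $\zeta v_1^{t/2}$. This is a permanent cycle, because powers of $v_1$ are permanent cycles for the Moore spectrum.

By \eqref{tate} and Lemma \ref{tateB}, we have $\hH^1K_t\cong\F_3$ and $\hH^2K_t=0$. So $\widehat R^{1,t}$ has dimension one. Let $\alpha'\in R^{1,2}$ be the component of $\alpha$ in $R$. It differs from $\alpha$ by a multiple of $\zeta v_1$, so it is a permanent cycle, and it maps to $\alpha\neq0$ in $\hE_2(TMF/3)$. By Lemma \ref{subring}, $\alpha'\Delta^j$ lies in $\widehat R^{1,t}$, and hence spans it. Since $3\mid j$, this class is a permanent cycle, as required.

\subsection{Stems congruent to 2 modulo 4: the remaining cases}

Let $n\equiv10,14,22,34,46,50,58\bmod72$. Here we use the Bousfield-Kan spectral sequence of \eqref{diagram}.

The generators in Lemma \ref{tateB} are cubes, so they are $d_5$-cycles for $TMF_0(N)$. They are $d_9$-cycles because of their weights. Hence the localized spectral sequence for $TMF_0(N)$ is a sum of copies of that for $TMF$, shifted by 0 or 36. By the first assertion of that lemma, classes of positive filtration in $\pi_*TMF_0(N)$ occur only in degrees congruent modulo 36 to one listed in \eqref{torsion}.

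Neither $n+1$ nor $n+2$ is such a degree. Thus $\pi_{n+1}$ vanishes on all terms of \eqref{diagram}. The groups $\pi_{2t}TMF$ and $\pi_{2t}TMF_0(N)$ are submodules $A'\subset A_t$ and $B'\subset B_t$, of finite index and with quotients killed by 3. If $12\mid t$, then $B'^-=B_t^-$, because $\hH^0\cB_t^-=0$. Put
\[
M=B'^-/\phi^-A'.
\]
The proof of Proposition \ref{reduction} applies to the complex $A'\to A'\oplus B'\to B'$. It gives $H^1=M[3^b]$ and $H^2=M/3^b$, compatibly with the maps to \eqref{UCT}. In particular there is an exact sequence
\begin{equation}\label{BK}
0\to M/3^b\to\pi_nQ\to\pi_nTMF,
\end{equation}
whose last term is $\Z/3$ if $n\equiv10$ and zero otherwise.

The map $M\to H^1K_t$ has finite cokernel. Its kernel $Z$ is $A_t/A'=\Z/3$ if $n\equiv22,46$, and it is zero otherwise. If $a>0$, consider the element of order $3^a$ in $\pi_{n+1}S$ detected by the class in Corollary \ref{alpha}. It maps to zero in $\pi_{n+1}TMF$, so it defines an element of $M[3^b]$ killed by $3^a$. By that corollary, this element maps to a generator of the torsion subgroup of $H^1K_t$.

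So the torsion subgroup of $M$ is $Z\oplus\Z/3^a$. Modulo torsion, $M$ is a submodule of finite index in $P$, closed in the completed case, and is thus isomorphic to $P$. Therefore
\[
M/3^b\cong G_t\oplus Z .
\]
This proves the theorem unless $n\equiv10$.

Finally let $n\equiv10$. Then $t=12j+6$ with $3\mid j$, and $b\geq2$. We must find an element of order 3 in $\pi_nQ$ with nonzero image in $\pi_nTMF$. As \eqref{UCT} splits, there is a class $y\in E_2^{2,t}Q$ of order 3 that maps to $\beta\Delta^j\in\Ext^{2,t}$.

In $\hE_2Q$, the difference $y-\beta\Delta^j$ is a combination of the classes $\zeta\epsilon_i\Delta^{j-1}$, so it reduces into $\zeta\widehat R$. By Lemma \ref{subring} it also reduces into $\widehat R$. Its reduction is therefore zero, and so is the difference itself. By Proposition \ref{differentials}, $y$ is a permanent cycle. Let it detect $\tilde y\in\pi_nQ$.

By \eqref{BK}, $3\tilde y$ lies in $M/3^b$. Since $3y=0$, it lies in the kernel of $M/3^b\to(H^1K_t)/3^b$. In this weight $\Ext^{1,t}=0$, so $H^1K_t=B_t^-/\phi^-A_t$ and
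\[
3H^1K_t\subset M\subset H^1K_t .
\]
The kernel is thus contained in $3^{b-1}M/3^bM$. As $b\geq2$, we can write $3\tilde y=3x$ with $x\in M/3^b$. Then $\tilde y-x$ is the required element, and $\pi_nQ\cong G_t\oplus\Z/3$. This completes the proof of Theorem \ref{homotopy}.\qed

\section{The spectrum $Q(2)$ at the prime 3}\label{example}

\begin{proof}[Proof of Corollary \ref{qtwo}]
We have $c=0$ and $b=\nu_3(t)+1$, and $a$ is $b$ or 0. So $G_t\cong P/3^b$, and the first assertions follow from Theorem \ref{main}.

Let $t=4m+2>0$ with $m\equiv13\bmod27$. Then $t\equiv6\bmod12$, so $\Ext^{1,t}=0$. Larson's connecting map $\delta^1$ is, up to sign,
\[
\phi^-:A_t/3^b\to B_t^-/3^b .
\]
By definition, $U^{1,t}$ is its kernel and $U^{2,t}$ is a direct summand of its cokernel. The cokernel is $(H^1K_t)/3^b=G_t$, which is free over $\Z/3^b$. Hence $U^{2,t}$ is free as well.

The kernel is $H^0(K_t/3^b)$, which is cyclic of order $3^b$ on $v_1^{t/2}$. For the curve $y^2=4x(x^2+q_2x+q_4)$, the coefficient $q_2$ lifts $v_1$, and
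\[
c_6=288q_2q_4-64q_2^3\equiv-q_2^3\bmod9 .
\]
Therefore $c_6^{t/6}\equiv\pm v_1^{t/2}\bmod3^b$.
\end{proof}

\begin{expl}
For $m=13$ we have $t=54$, and the generator of $U^{1,54}\cong\Z/81$ is
\[
c_6^9=c_6(c_4^3-1728\Delta)^4\equiv c_4^{12}c_6-27c_4^9c_6\Delta\bmod81 .
\]
This is the element $D_4^{13}-27D_3^{13}$ that Larson obtained from an explicit matrix in \cite[Remark 2]{Larson}.
\end{expl}

\begin{expl}
Theorem \ref{homotopy} gives $\pi_{23}Q(2)\cong\Z/9\oplus\Z/3$. By Corollary \ref{alpha} and \eqref{table}, the generators are the images of $\alpha_{6/2}$ and $\alpha_1\beta_1^2$. The table also shows that $\beta_1^5$ has nonzero image in $\pi_{50}Q(2)$. Both $\alpha_1\beta_1^2$ and $\beta_1^5$ map to zero in $\pi_*TMF$.
\end{expl}

\end{document}
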